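\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Large deviations for the dynamic $\Phi^{2n}_d$ model\\ in all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion equations with a polynomial non-linearity of odd degree, in any dimension $d\geq2$, driven by a Gaussian noise of strength $\e$ and correlation length $\delta$. Their large deviations are governed by the limit $\rho\in[0,\infty]$ of $\e\La(\delta)$, where $\La(\delta)$ is of order $\log\delta^{-1}$ if $d=2$ and $\delta^{2-d}$ if $d\geq3$. We treat every value of $\rho$. If $\rho<\infty$, a large deviation principle holds, and the action functional involves the average of the non-linearity against a Gaussian law of variance $\rho$. The usual functional is obtained if and only if $\rho=0$. If $\rho=\infty$, the solution collapses to an explicit constant, even when $\e$ is fixed, and its time marginals satisfy a large deviation principle with a larger speed and a quadratic functional.
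\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
\partial_t u(t,\xi)=\Delta u(t,\xi)+f(u(t,\xi))+\sqrt\e\,\partial_t w^\delta(t,\xi),& t>0,\ \xi\in D,\\
u(0,\cdot)=x,\qquad u(t,\cdot)=0\ \text{ on }\partial D,
\end{cases}
\end{equation}
where $D\subset\R^d$, $d\geq2$, is a smooth bounded domain. Periodic boundary conditions are covered as well. The reaction term is any polynomial
\[f(r)=-r^{2n+1}+b_{2n}r^{2n}+\dots+b_0,\qquad n\geq1,\]
and the Gaussian noise $\partial_tw^\delta$ is white in time and has correlation length $\delta$ in space. For $\delta=0$ the equation has a meaning only in low dimension and after renormalization (see \cite{DPD}, \cite{H}). We do not renormalize, and we ask how the large deviations of $u$ depend on the relation between $\e$ and $\delta$.

For Lipschitz $f$, Cerrai and Freidlin \cite{CF} showed that the action functionals obtained as $\e\to0$ with $\delta$ fixed $\Gamma$-converge, as $\delta\to0$, to
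\begin{equation}\label{IT}
I_T(u)=\frac12\int_0^T|\partial_tu-\Delta u-f(u)|_{L^2(D)}^2\,dt.
\end{equation}
In the joint limit, the relevant quantity is the pointwise variance $\e\La(\delta)$ of the solution of the linear equation, where $\La(\delta)$ is of order $\log\delta^{-1}$ if $d=2$ and $\delta^{2-d}$ if $d\geq3$. Let $\rho$ be its limit. Using regularity structures, Hairer and Weber \cite{HW} proved a large deviation principle for $\rho<\infty$, for the cubic equation on the torus of dimension $2$ or $3$. The linear term of their functional is shifted by a multiple of $\rho$. They note that their method covers all polynomials when $d=2$.

Cerrai and Debussche \cite{CD} reached every dimension and degree, for $f(r)=-r^{2n+1}+b_1r+b_0$, in a part of the regime $\rho=0$. Their conditions depend on an exponent $\alpha$ that measures the growth of the eigenfunctions of the Laplacian in the supremum norm; for a general smooth domain they have $\alpha=d-1$. They obtain the functional $I_T$ in $C([0,T];H^{-s}(D))$, $s>0$, if $\e\,\delta^{-(d-2+\alpha)}\to0$ (with a logarithm if $d=2$ and $\alpha=0$). They obtain it in $C([0,T];L^2(D))$ if $\e\,\delta^{-\gamma}\to0$ for some $\gamma>d-2+\alpha$.

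For $\rho=\infty$, Hairer, Ryser and Weber \cite{HRW} proved that the solution of the cubic equation on the two-dimensional torus tends to zero in probability, as conjectured in \cite{RNT}. They suggested that the same should happen for a much larger class of potentials. We know of no such result for $d\geq3$, and of no large deviation result in this regime.

Here we treat all $d\geq 2$, $n\geq1$ and $\rho\in[0,\infty]$, with no assumption on the eigenfunctions.
\begin{itemize}
\item If $\rho<\infty$, a large deviation principle holds in $C([0,T];H^{-s}(D))$ for every $s>0$. The functional is \eqref{IT}, with $f$ replaced by
\[f_\rho(r)=\E f(r+\sqrt\rho\,\N),\]
where $\N$ is a standard Gaussian variable. It holds in $C([0,T];L^2(D))$ exactly when $\rho=0$ (Theorem \ref{T1}). The condition $\rho=0$ is necessary and sufficient for the principle with functional $I_T$ (Corollary \ref{C}).
\item If $\rho=\infty$, the solution converges at positive times to the constant $u_*=b_{2n}/(2n+1)$, and deviations are superexponentially unlikely at speed $1/\e$. The parameter $\e$ need not vanish, so this includes the triviality of \eqref{eq} in every dimension and for every polynomial (Theorem \ref{T2}).
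\item If $\rho=\infty$, we also find the correct speed. It is of order $m/\e$, for a diverging mass $m$. At this speed $u(t)$ satisfies a large deviation principle with functional $\frac12|\cdot-u_*|^2_{L^2(D)}$ (Theorem \ref{T3}).
\end{itemize}

For $\rho<\infty$ we follow \cite{CD} in using the weak convergence method of \cite{BDM}, which we combine with heat kernel bounds and an averaging argument. Gaussian averages of the non-linearity are familiar from weak universality (see \cite{FG}), and an energy method for the limit in probability, when $d=2$ and $f$ is cubic, is given in \cite{BT}. For $\rho=\infty$ we take from \cite{RNT} and \cite{HRW} the idea of a self-consistent mass. However, in dimension $d\geq3$ the solution need not be close to a Gaussian field. We show instead that it is unlikely to be small at any given point, and we deduce that the linearized equation is damped at rate $m$. Along the way we use maximum principle bounds in the spirit of \cite{MW}, a comparison of the Malliavin derivative with the heat kernel as in \cite{CaD}, and Gaussian isoperimetry in the manner of \cite{FO}.

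Our noise and our Sobolev topologies are those of \cite{CD}; the papers \cite{HRW} and \cite{HW} use other mollifiers and Besov spaces. We make no claim about renormalized equations or non-polynomial $f$. When $d\geq3$ and the noise is very strong, the speed in Theorem \ref{T3} is identified as the inverse of a variance, which we compute only up to constants.

\section{Notations}

Throughout, $D$ is either a smooth bounded domain of $\R^d$, with Dirichlet conditions, or a torus $(\R/L\mathbb Z)^d$. For $\ell\in(0,1]$ we put $D_\ell=\{\xi\in D:\operatorname{dist}(\xi,\partial D)>\ell\}$, with $D_\ell=D$ on the torus. Thus $|D\setminus D_\ell|\leq c\,\ell$. The letter $c$ stands for positive constants that do not depend on $\e$ and $\delta$.

We set $H=L^2(D)$. The norms of $L^k(D)$, $L^k(\Omega)$ and $L^2(0,T;H)$ are written $|\cdot|_k$, $\|\cdot\|_k$ and $\|\cdot\|$, respectively. Let $A$ be the Laplacian in $H$, with eigenpairs $Ae_j=-\alpha_je_j$. Recall that $\#\{j:\alpha_j\leq\mu\}\leq c(1+\mu)^{d/2}$. The space $H^{-s}=H^{-s}(D)$ is the completion of $H$ for the norm $|(I-A)^{-s/2}x|_H$.

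The kernel $G_t$ of $e^{tA}$ satisfies, for all $t>0$,
\begin{equation}\label{heat}
0\leq G_t(\xi,\eta)\leq(4\pi t)^{-d/2}+c,\qquad G_t(\xi,\xi)\geq(4\pi t)^{-d/2}-c\,\ell^{-d}\quad(\xi\in D_\ell).
\end{equation}
On the torus this follows by periodization. In a domain, the difference between the free kernel and $G_t(\xi,\cdot)$ solves the heat equation with zero initial datum and with boundary values in $[0,c\,\ell^{-d}]$, so the maximum principle applies.

Let $p=2n+2$ and $q=p/(p-1)$. We write
\[f(r_1)-f(r_2)=-V(r_1,r_2)(r_1-r_2),\qquad V(r_1,r_2)=-\int_0^1f'(r_1+\theta(r_2-r_1))\,d\theta.\]
The leading part of the polynomial $V$ is homogeneous of degree $2n$ and positive away from the origin. Hence there are $\kappa,\lambda>0$ such that
\begin{equation}\label{V}
\kappa\left(r_1^{2n}+r_2^{2n}+(r_1-r_2)^{2n}\right)-\lambda\leq V(r_1,r_2)\leq c\,(1+|r_1|+|r_2|)^{2n}.
\end{equation}

Let $\V\geq-\lambda$ be continuous on $(0,T]\times\bar D$, and let $P_{r,t}$, $0<r\leq t\leq T$, be the evolution operator of $w'=Aw-\V w$. Let $B$ be a Brownian motion with generator $\Delta$, independent of all other randomness. We write $\mathbf E_\xi$ for the expectation over $B$, started at $\xi$, and $\tau_D$ for its exit time from $D$. By the Feynman--Kac formula,
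\begin{equation}\label{FK}
P_{r,t}^*\chi(\xi)=\mathbf E_\xi\Big[\chi(B_{t-r})\exp\Big(-\int_r^t\V(\sigma,B_{\sigma-r})\,d\sigma\Big);\ t-r<\tau_D\Big].
\end{equation}
In particular, the kernel of $P_{r,t}$ lies between $0$ and $e^{\lambda T}G_{t-r}$.

\section{The model}

Let $W(t)$, $t\in\R$, be a cylindrical Wiener process in $H$, and let $\{\F_t\}$ be the filtration of its increments. As in \cite{CD}, we take $w^\delta=S_\delta W$, where
\[S_\delta=(I+\delta\sqrt{-A})^{-\beta}.\]
Thus, for $\e,\delta\in(0,1]$ and $x\in H$, equation \eqref{eq} reads
\begin{equation}\label{abs}
du=[Au+f(u)]\,dt+\sqrt\e\,S_\delta\,dW,\qquad u(0)=x.
\end{equation}
The following condition is in force in the whole paper.

\begin{Hypothesis}\label{H1}
$\beta>(d-2)/2$.
\end{Hypothesis}

It is necessary for the stochastic convolution $z_\delta(t)=\int_0^te^{(t-r)A}S_\delta\,dW(r)$ to take values in $H$. By Lemma \ref{A1}, it implies that $z_\delta$ is continuous on $[0,T]\times\bar D$.

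The function $\mu\mapsto(1+\delta\sqrt\mu)^{-\beta}$ is completely monotone. By Bernstein's theorem, there are probability measures $\nu_\delta$ on $(0,\infty)$, concentrating at $0$ as $\delta\to0$, such that
\begin{equation}\label{sub}
S_\delta=\int_0^\infty e^{\sigma A}\,\nu_\delta(d\sigma).
\end{equation}
Let $K_\delta(t,\xi,\eta)$ be the kernel of $S_\delta^2e^{2tA}$. Its diagonal value in the whole space would be
\[k_\delta(t)=(2\pi)^{-d}\int_{\R^d}e^{-2t|\omega|^2}(1+\delta|\omega|)^{-2\beta}\,d\omega.\]
Integrating \eqref{heat} against $\nu_\delta*\nu_\delta$, we get
\begin{equation}\label{K}
\begin{gathered}
0\leq K_\delta(t,\xi,\eta)\leq k_\delta(t)+c\leq c\,(1+t^{-d/2}),\\
K_\delta(t,\xi,\xi)\geq k_\delta(t)-c\,\ell^{-d}\quad(\xi\in D_\ell).
\end{gathered}
\end{equation}
For $\mu>0$ we define
\[\La(\delta,\mu)=\int_0^\infty e^{-2\mu t}k_\delta(t)\,dt=\frac1{2(2\pi)^d}\int_{\R^d}\frac{d\omega}{(\mu+|\omega|^2)(1+\delta|\omega|)^{2\beta}},\]
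and $\La(\delta)=\La(\delta,1)$. As $\delta\to0$,
\[\La(\delta)\sim\frac{\log\delta^{-1}}{4\pi}\quad(d=2),\qquad \La(\delta)\sim\frac{\delta^{2-d}}{2(2\pi)^d}\int_{\R^d}\frac{d\omega}{|\omega|^2(1+|\omega|)^{2\beta}}\quad(d\geq3).\]

Given $\zeta\in L^p((0,T)\times D)$ and $h\in L^2(0,T;H)$, the problem
\[v'=Av+f(v+\zeta)+h,\qquad v(0)=x,\]
has a unique solution $v[\zeta,h]$ in $C([0,T];H)\cap L^2(0,T;H_0^1(D))\cap L^p((0,T)\times D)$, and the energy identity holds. This follows from \eqref{V} and the theory of monotone operators \cite[Chapter 2]{L}. If $\zeta$ is continuous on $[0,T]\times\bar D$, then $v[\zeta,0]$ is continuous on $(0,T]\times\bar D$, by comparison and parabolic smoothing.

Now let $\zeta=\sqrt\e\,z_\delta$. For $\varphi\in L^2(0,T;H)$ we set
\[u^\varphi=\zeta+v[\zeta,S_\delta\varphi].\]
Then $u=u^0$ is the solution of \eqref{abs}. One passes from $u$ to $u^\varphi$ by adding $\e^{-1/2}\int_0^\cdot\varphi$ to $W$, that is, by adding $\Phi(\varphi)=\int_0^\cdot e^{(\cdot-r)A}S_\delta\varphi(r)\,dr$ to $\zeta$. The set $\{\Phi(\varphi):\|\varphi\|\leq R\}$ is the Cameron--Martin ball of radius $R/\sqrt\e$ for the law of $\zeta$ in $C([0,T]\times\bar D)$. In particular, $u^\varphi$ is continuous for $t>0$.

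The difference $w=u^\varphi-u$ solves $w'=Aw-V(u,u^\varphi)w+S_\delta\varphi$, with $w(0)=0$. Therefore
\begin{equation}\label{energy}
\frac12\frac d{dt}|w|_H^2+\kappa\int_D\left(u^{2n}w^2+|w|^p\right)d\xi\leq\lambda|w|_H^2+|\varphi|_H|w|_H.
\end{equation}
Moreover, let $P^\varphi_{r,t}$ be the evolution operator with potential $\V^\varphi=V(u,u^\varphi)$. For $\chi\in L^\infty(D)$,
\begin{equation}\label{dual}
\langle u^\varphi(t)-u(t),\chi\rangle_H=\int_0^t\langle S_\delta(P^\varphi_{r,t})^*\chi,\varphi(r)\rangle_H\,dr.
\end{equation}
Thus $\langle u(t),\chi\rangle_H$ is Lipschitz in the Cameron--Martin directions, and so it is Malliavin differentiable \cite{ES}. Replacing $\varphi$ by $\theta\varphi$ and letting $\theta\to0$, we find that its derivative is $\sqrt\e\,S_\delta(P^0_{r,t})^*\chi$; note that $\V^0=-f'(u)$. The Clark--Ocone formula \cite{N} gives
\begin{equation}\label{CO}
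\langle u(t)-\E u(t),\chi\rangle_H=\sqrt\e\int_0^t\big\langle\E[S_\delta(P^0_{r,t})^*\chi\,|\,\F_r],dW(r)\big\rangle_H.
\end{equation}

\section{The skeleton equation}

Fix $\rho\in[0,\infty)$. The polynomial $f_\rho$ has the same leading term as $f$. Hence, for every $\varphi\in L^2(0,T;H)$, the problem
\[y'=Ay+f_\rho(y)+\varphi,\qquad y(0)=x,\]
has a unique solution $y^\varphi$ in the class described above. We define
\[I_T^\rho(y)=\frac12\int_0^T|y'(t)-Ay(t)-f_\rho(y(t))|_H^2\,dt\]
if $y=y^\varphi$ for some $\varphi$, and $I_T^\rho(y)=+\infty$ otherwise. Thus $I^0_T=I_T$.

\begin{Theorem}\label{aver}
Let $\{\zeta_j\}$ be bounded in $L^{2p}((0,T)\times D)$. Assume that $\zeta_j^i$ converges weakly in $L^2((0,T)\times D)$ to the constant $\mu_i=\E(\sqrt\rho\,\N)^i$, for $1\leq i\leq2n+1$. If $h_j\to\varphi$ weakly in $L^2(0,T;H)$, then $v[\zeta_j,h_j]\to y^\varphi$ in $C([0,T];H)$.
\end{Theorem}

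\begin{proof}
Put $y=y^\varphi$ and $w_j=v[\zeta_j,h_j]-y$. Then
\[w_j'=Aw_j+f(w_j+y+\zeta_j)-f(y+\zeta_j)+R_j,\]
where, by Taylor's formula,
\[R_j=f(y+\zeta_j)-f_\rho(y)+h_j-\varphi=\sum_{i=1}^{2n+1}\frac{f^{(i)}(y)}{i!}(\zeta_j^i-\mu_i)+h_j-\varphi.\]
We have $y\in L^p$, and $\zeta_j^i-\mu_i\to0$ weakly in $L^{2p/i}$. By H\"older's inequality, $R_j\to0$ weakly in $L^{\bar q}((0,T)\times D)$, where $\bar q=p/(2n+\frac12)\in(q,2)$. By \eqref{V},
\begin{equation}\label{ej}
\frac12|w_j(t)|_H^2+\int_0^t\left(|\nabla w_j|_H^2+\kappa|w_j|_p^p\right)dr\leq\lambda\int_0^t|w_j|_H^2\,dr+\int_0^t\!\!\int_DR_jw_j.
\end{equation}
Young's inequality and Gronwall's lemma show that $\{w_j\}$ is bounded in $L^2(0,T;H^1_0)$ and in $L^p$. The equation then shows that $\{w_j'\}$ is bounded in $L^q(0,T;H^{-d})$. By the Aubin--Lions lemma, $\{w_j\}$ is relatively compact in $L^2((0,T)\times D)$. By interpolation it is relatively compact in $L^{\bar q'}$, since the conjugate exponent $\bar q'$ is smaller than $p$.

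The family $\{w_j1_{[0,t]}:j\geq1,\ t\leq T\}$ is then relatively compact in $L^{\bar q'}$ too. So the last term of \eqref{ej} tends to zero uniformly in $t$, and Gronwall's lemma concludes the proof.
\end{proof}

Apply the theorem to $f_\rho$ in place of $f$, with $\zeta_j=0$ and variance zero. It follows that $\varphi\mapsto y^\varphi$ is continuous from the balls of $L^2(0,T;H)$, with the weak topology, into $C([0,T];H)$.

\section{The large deviation results}

When $\delta=\delta(\e)$, we write $u_\e$ for the solution of \eqref{abs}. All action functionals below have compact level sets.

\begin{Theorem}\label{T1}
Assume that, as $\e\to0$,
\begin{equation}\label{crit}
\delta(\e)\to0,\qquad\e\La(\delta(\e))\to\rho\in[0,\infty).
\end{equation}
Then, for every $x\in H$ and $s>0$, the family $\{u_\e\}$ satisfies a large deviation principle in $C([0,T];H^{-s})$, with speed $1/\e$ and action functional $I_T^\rho$. The same principle holds in $C([0,T];H)$ if and only if $\rho=0$.
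\end{Theorem}

In the next two theorems, $(\e,\delta)$ ranges over $(0,1]^2$ and limits are taken as $\e\La(\delta)\to\infty$. This forces $\delta\to0$, but $\e$ may stay fixed. Recall that $u_*=b_{2n}/(2n+1)$.

\begin{Theorem}\label{T2}
For every $0<t_0<T$, $s>d/2-1$ and $\eta>0$,
\[\lim_{\e\La(\delta)\to\infty}\ \sup_{x\in H}\ \e\log\Pro\Big(\sup_{t\in[t_0,T]}|u(t)-u_*|_{H^{-s}}>\eta\Big)=-\infty.\]
In particular, $u\to u_*$ in probability in $C([t_0,T];H^{-s})$.
\end{Theorem}

To state the finer result, let $m=m(\e,\delta)$ be the unique positive solution of
\begin{equation}\label{mass}
m^{1/n}=\e\La(\delta,m).
\end{equation}
The function $\La(\delta,\mu)$ decreases in $\mu$, while $\mu\La(\delta,\mu)$ increases. Hence $m\to\infty$ as $\e\La(\delta)\to\infty$. Fix a torus $\T$ containing $\bar D$, with $\T=D$ in the periodic case. Let $\bar u$ be the solution of \eqref{abs} on $\T$ with initial datum $0$, and set
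\[a=a(\e,\delta)=\frac1{|\T|}\Var\int_\T\bar u(1,\xi)\,d\xi.\]

\begin{Theorem}\label{T3}
Let $\e\La(\delta)\to\infty$. Then $c^{-1}\e/m\leq a\leq c\,\e/m$ for $m$ large. For every $x\in H$ and $0<t_1<\dots<t_N$, the vector $(u(t_1),\dots,u(t_N))$ satisfies a large deviation principle in $\mathcal D'(D)^N$, endowed with the weak$^*$ topology, with speed $1/a$ and action functional
\[J(y_1,\dots,y_N)=\frac12\sum_{i=1}^N|y_i-u_*|_H^2,\]
where $J=+\infty$ outside $H^N$. If moreover $\delta^2(\e\La(\delta))^n\to0$, which is always true when $d=2$, then
\begin{equation}\label{aexp}
a\sim\frac{\e}{2\,(2n+1)!!\,(\e\La(\delta))^n}.
\end{equation}
\end{Theorem}

For example, if $d\geq3$ and $\beta>d/2$, then $\La(\delta,\mu)$ is of order $\delta^{2-d}/(1+\mu\delta^2)$. In that case $m$ is of order $\min\{(\e\delta^{2-d})^n,(\e\delta^{-d})^{n/(n+1)}\}$.

\begin{Corollary}\label{C}
Let $\delta(\e)\to0$, $x\in H$ and $s\geq0$. The family $\{u_\e\}$ satisfies a large deviation principle in $C([0,T];H^{-s})$, with speed $1/\e$ and action functional $I_T$, if and only if $\e\La(\delta(\e))\to0$.
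\end{Corollary}

\subsection{Proof of Theorem \ref{T1}}

By \cite{BDM}, the principle holds in a Polish space $\mathcal E$, with functional $I_T^\rho$, provided the following conditions are satisfied for every $R>0$.

\begin{quote}
\emph{Condition 1.} The set $\{y^\varphi:\|\varphi\|\leq R\}$ is compact in $\mathcal E$.

\emph{Condition 2.} If the $\varphi_\e$ are predictable, satisfy $\|\varphi_\e\|\leq R$ almost surely, and converge in law to $\varphi$ for the weak topology, then $u_\e^{\varphi_\e}$ converges in law to $y^\varphi$ in $\mathcal E$.
\end{quote}

Condition 1 follows from the continuity of $\varphi\mapsto y^\varphi$. Put $\zeta_\e=\sqrt\e\,z_{\delta(\e)}$. We claim that
\begin{equation}\label{unif}
\sup_{\|\varphi\|\leq R}|u_\e^\varphi-\zeta_\e-y^\varphi|_{C([0,T];H)}\to0\qquad\text{in probability}.
\end{equation}
Apply Lemma \ref{A2} to the monomials of degree at most $2p$ and to a countable dense set of test functions. It shows that every sequence $\e_j\to0$ has a subsequence along which $\zeta_{\e_j}$ almost surely satisfies the assumptions of Theorem \ref{aver}. Fix such a realization and a sequence with $\|\varphi_j\|\leq R$. Along a further subsequence, $\varphi_j$ converges weakly to some $\varphi$. Since $S_\delta$ is self-adjoint and tends strongly to $I$, also $S_{\delta(\e_j)}\varphi_j\to\varphi$ weakly. Hence both $v[\zeta_{\e_j},S_{\delta(\e_j)}\varphi_j]$ and $y^{\varphi_j}$ converge to $y^\varphi$ in $C([0,T];H)$. This proves \eqref{unif}.

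By Lemma \ref{A3}, $\zeta_\e\to0$ in probability in $C([0,T];H^{-s})$ for every $s>0$, and in $C([0,T];H)$ if $\rho=0$. Together with \eqref{unif} and the continuity of $\varphi\mapsto y^\varphi$, this gives Condition 2 in these spaces.

Conversely, if the principle holds in $C([0,T];H)$, then $u_\e$ converges in probability in this space to $y^0$, the only zero of $I^\rho_T$. By \eqref{unif}, $\|\zeta_\e\|\to0$ in probability. Lemma \ref{A2} gives $\|\zeta_\e\|^2\to\rho T|D|$, so $\rho=0$. \qed

\subsection{Damping estimates}

In this subsection and in the next two, $m$ is large and $o(1)$ refers to the limit $\e\La(\delta)\to\infty$. No constant depends on $x$. We set
\[U=m^{\frac1{2n}},\qquad\ell=m^{-\frac1{2d}},\]
so that $U^2=\e\La(\delta,m)$ and $m\ell^3\geq1/\ell$. We shall use the stationary field
\[Z(t)=\sqrt\e\int_{-\infty}^te^{(t-r)(A-m)}S_\delta\,dW(r).\]
Its variance at $\xi$ is $\e\int_0^\infty e^{-2mr}K_\delta(r,\xi,\xi)\,dr$. By \eqref{K},
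\begin{equation}\label{varZ}
\E Z(t,\xi)^2\leq U^2+\frac cm\quad(\xi\in D),\qquad\E Z(t,\xi)^2\geq U^2-\frac c{\sqrt m}\quad(\xi\in D_\ell).
\end{equation}
The first lemma says that $|u|$ is of order $U$.

\begin{Lemma}\label{size}
For every $k\geq1$ and $\theta\in(0,1)$,
\begin{align}
\|u(t,\xi)\|_k&\leq c_kU,&&t\geq1/m,\ \xi\in D,\label{mom}\\
\Pro(|u(t,\xi)|\leq\theta^3U)&\leq c\,\theta,&&t\geq2/m,\ \xi\in D_\ell.\label{anti}
\end{align}
\end{Lemma}

\begin{proof}
The function $v=u-Z$ solves $v'=Av+f(v+Z)+mZ$. By \eqref{V} and Young's inequality,
\[\begin{aligned}
\operatorname{sign}(v)\,(f(v+Z)+mZ)&\leq-\kappa|v|^{2n+1}+\lambda|v|+|f(Z)|+m|Z|\\
&\leq-\tfrac\kappa2|v|^{2n+1}-m|v|+h,
\end{aligned}\]
where $h=c\,(U^{2n+1}+|Z|^{2n+1})$. By Kato's inequality, $|v|$ is a subsolution of $\partial_ty=\Delta y-\frac\kappa2y^{2n+1}-my+h$. The function
\[(n\kappa t)^{-\frac1{2n}}+\int_0^te^{(t-r)(A-m)}h(r)\,dr\]
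is a non-negative supersolution which is infinite at $t=0$, so it dominates $|v|$. By \eqref{varZ} we have $\|h\|_k\leq c_kU^{2n+1}=c_kmU$, and \eqref{mom} follows from Minkowski's inequality.

Next, let $\tau=\theta^4/m$. The mild formulation on $[t-\tau,t]$ gives
\[u(t,\xi)=\big(e^{\tau A}u(t-\tau)\big)(\xi)+X_1+X_2,\]
where $X_1$ comes from the noise and $X_2$ from the reaction term. By \eqref{mom}, $\E|X_2|\leq c\,\tau U^{2n+1}=c\,\theta^4U$. The variable $X_1$ is Gaussian and independent of $\F_{t-\tau}$. Since $k_\delta$ is decreasing,
\[\e\int_0^\tau k_\delta(r)\,dr\geq\theta^4\e\int_0^{1/m}k_\delta(r)\,dr\geq(1-e^{-2})\,\theta^4U^2.\]
By \eqref{K}, we get $\E X_1^2\geq\theta^4\big((1-e^{-2})U^2-c\,m^{-1/2}\big)\geq\theta^4U^2/2$. Therefore
\[\Pro(|u(t,\xi)|\leq\theta^3U)\leq\Pro(|X_2|>\theta^3U)+\sup_{b\in\R}\Pro(|b+X_1|\leq2\theta^3U)\leq c\,\theta.\qedhere\]
\end{proof}

\begin{Lemma}\label{path}
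For every $0\leq r<t$ and every deterministic continuous path $\gamma:(r,t)\to D_\ell$,
\[\E\exp\Big(-\kappa\int_r^tu(\sigma,\gamma_\sigma)^{2n}\,d\sigma\Big)\leq c\,e^{-m(t-r)/c}.\]
\end{Lemma}

\begin{proof}
Fix $\theta$ such that the bound in \eqref{anti} is at most $1/2$. Consider an interval $[r_0,r_0+3/m]\subset[r,t]$, and put
\[X=m\int_{r_0+2/m}^{r_0+3/m}1_{\{|u(\sigma,\gamma_\sigma)|>\theta^3U\}}\,d\sigma\in[0,1].\]
Since \eqref{anti} is uniform in the initial datum, the Markov property gives $\E[X|\F_{r_0}]\geq1/2$. The integral of $\kappa u^{2n}$ along $\gamma$ over this interval is at least $bX$, where $b=\kappa\theta^{6n}$. By convexity, $\E[e^{-bX}|\F_{r_0}]\leq(1+e^{-b})/2<1$. It remains to iterate over $\lfloor m(t-r)/3\rfloor$ consecutive intervals.
\end{proof}

The exponential in Lemma \ref{path} is at most $1$. So its $L^k(\Omega)$ norm obeys a bound of the same form, with a constant $c_k$.

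\begin{Lemma}\label{damp}
Let $\V$ be a random field, continuous on $(0,T]\times\bar D$, with $\V\geq\kappa u^{2n}-\lambda$.
\begin{enumerate}
\item[(i)] Let $t\in(\ell^3,T]$ and $Q=[t-\ell^3,t]\times\overline{D_\ell}$. Suppose that the continuous random fields $w$ and $h$ satisfy $\partial_tw=\Delta w-\V w+h$ in $(t-\ell^3,t)\times D$, in the sense of distributions. Then, for $\xi\in D_{2\ell}$,
\[\E|w(t,\xi)|\leq c\,e^{-1/(c\ell)}\sup_Q\|w\|_2+\frac cm\sup_Q\|h\|_2.\]
\item[(ii)] If $|\chi|\leq1_{D_{2\ell}}$, then for $k\geq1$, $0<r<t\leq T$ and $\xi\in D$,
\[\|P^*_{r,t}\chi(\xi)\|_k\leq c_k\left(e^{-m(t-r)/c_k}+e^{-1/(c_k\ell)}\right).\]
\end{enumerate}
\end{Lemma}

\begin{proof}
In a time interval of length $\ell^3$, the probability that $B$ oscillates by $\ell$ or more is at most $c\,e^{-1/(c\ell)}$.

(i) Let $\tau$ be the minimum of $\ell^3$ and the exit time of $B$ from $D_\ell$. Put $M_r=\exp(-\int_0^r\V(t-\sigma,B_\sigma)\,d\sigma)$. The Feynman--Kac formula gives
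\[w(t,\xi)=\mathbf E_\xi\Big[M_\tau\,w(t-\tau,B_\tau)+\int_0^\tau M_r\,h(t-r,B_r)\,dr\Big].\]
For fixed $B$ and $r\leq\tau$, Lemma \ref{path} gives $\|M_r\|_2\leq c\,e^{-mr/c}$. We apply the Cauchy--Schwarz inequality in $\Omega$ and then average over $B$. Since $m\ell^3\geq1/\ell$, we have $\mathbf E_\xi e^{-m\tau/c}\leq c\,e^{-1/(c\ell)}$, and (i) follows.

(ii) Let $\tau=\min(t-r,\ell^3)$. In \eqref{FK}, only paths ending in $D_{2\ell}$ contribute. During the last $\tau$ units of time, such a path either stays in $D_\ell$ or oscillates by at least $\ell$. In the first case Lemma \ref{path} bounds the $L^k(\Omega)$ norm of the exponential by $c_ke^{-m\tau/c_k}$. In the second case we bound the exponential by $e^{\lambda T}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the mean.} Let $\hat u$ be the solution of \eqref{abs} driven by $-W$. It has the same law as $u$. The noise cancels in $w=u+\hat u-2u_*$, which solves
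\[\partial_tw=\Delta w-\V w+g(\hat u),\qquad\V=V(u,2u_*-\hat u),\quad g(r)=f(r)+f(2u_*-r).\]
By the choice of $u_*$, the polynomial $f(u_*+\cdot)$ has no term of degree $2n$. Hence $g$ has degree at most $2n-2$, and in particular $|g(r)|\leq\kappa(2u_*-r)^{2n}+c$. By \eqref{V}, wherever $|w|$ exceeds a suitable constant,
\[\operatorname{sign}(w)\,(-\V w+g(\hat u))\leq-\tfrac\kappa2|w|^{2n+1}.\]
Since $w=-2u_*$ on $\partial D$, comparison gives $|w(t,\xi)|\leq c+(n\kappa t)^{-1/2n}$.

By \eqref{mom}, $\|g(\hat u)\|_2\leq c\,U^{2n-2}$ for $t\geq1/m$. So Lemma \ref{damp}(i) gives $\E|w|\leq c\,U^{-2}$ on $[t_0,T]\times D_{2\ell}$. As $\E w=2(\E u-u_*)$, we conclude that
\begin{equation}\label{mean}
\sup_{t\in[t_0,T]}|\E u(t)-u_*|_H\leq c\,(U^{-2}+\ell^{1/2}).
\end{equation}

\emph{Step 2: the fluctuations.} Let $X(t)=u(t)-\E u(t)$ and $k\geq2$. We apply the Burkholder--Davis--Gundy and Jensen inequalities to \eqref{CO}. Since $\e\leq1$ and $S_\delta$ is a contraction, we obtain
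\[\big\||X(t)|_{H^{-s}}\big\|_k^2\leq c_k\int_0^t\|N_s(r,t)\|_k^2\,dr,\]
where $N_s(r,t)$ is the Hilbert--Schmidt norm of $(I-A)^{-s/2}P^0_{r,t}$.

The kernel of $(I-A)^{-s/2}$ is non-negative, and that of $P^0_{r,t}$ lies between $0$ and $c\,G_{t-r}$. Therefore
\[N_s(r,t)^2\leq c\sum_j(1+\alpha_j)^{-s}e^{-2\alpha_j(t-r)},\]
and the integral above is bounded for every $s>d/2-1$. If $s>d/2$, the kernel of $(I-A)^{-s}$ is bounded, by \eqref{heat}. In that case
\[N_s(r,t)\leq c\,|(P^0_{r,t})^*1|_H\leq c\,|(P^0_{r,t})^*1_{D_{2\ell}}|_H+c\,\ell^{1/2},\]
and the integral is at most $c_k\ell$, by Lemma \ref{damp}(ii). Interpolating between the two cases, for each $s>d/2-1$ we find $b>0$, independent of $k$, such that
\begin{equation}\label{fixedt}
\big\||X(t)|_{H^{-s}}\big\|_k\leq c_k\,m^{-b},\qquad t\leq T.
\end{equation}

Choose $\gamma\in(0,1/2)$ with $s-2\gamma>d/2-1$. For $t_0\leq t<t+\tau\leq T$, the increment $u(t+\tau)-u(t)$ is the sum of three terms. The first is $(e^{\tau A}-I)u(t)$, whose $H^{-s}$ norm is at most $c\,\tau^\gamma|u(t)|_H$. The second is the contribution of $f(u)$, whose norm in $L^k(\Omega;H)$ is at most $c_k\tau U^{2n+1}$. The third is Gaussian, and its second moment in $H^{-s}$ is at most
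\[c\sum_j(1+\alpha_j)^{-s}\min\{\tau,(1+\alpha_j)^{-1}\}\leq c\,\tau^{2\gamma}.\]
Hence $\||X(t+\tau)-X(t)|_{H^{-s}}\|_k\leq c_km^2\tau^\gamma$. Taking a geometric mean with \eqref{fixedt}, we can replace this bound by $c_km^{-b/2}\tau^{\gamma'}$, with $\gamma'>0$ independent of $k$. Kolmogorov's criterion, with $k>1/\gamma'$, and \eqref{mean} now give
\begin{equation}\label{Theta}
\E\,\Theta(u)\to0,\qquad\text{where }\ \Theta(u)=\sup_{t\in[t_0,T]}|u(t)-u_*|_{H^{-s}}.
\end{equation}

\emph{Step 3: the exponential estimate.} Fix $R>0$. Let $\|\varphi\|\leq R$ and $w=u^\varphi-u$. By \eqref{energy} and Gronwall's lemma,
\[\int_0^T\!\!\int_D\left(u^{2n}w^2+|w|^p\right)\leq c_R,\qquad\sup_{t\leq T}|w(t)|_H^2\leq c_R\|w\|.\]
For $M>0$, let $E_M=\{(t,\xi)\in(0,T)\times D:|u(t,\xi)|\leq M\}$. The first bound and H\"older's inequality give
\[\|w\|^2\leq c_R\big(M^{-2n}+|E_M|^{1-2/p}\big).\]
So we can fix $M=M(R,\eta)$ such that, on the event $\{|E_M|\leq1/M\}$, we have $\sup_t|w(t)|_H\leq\eta/2$ for all $\|\varphi\|\leq R$. By \eqref{anti}, $\E|E_M|\to0$.

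Let $\mathcal A$ be the set of paths $\zeta$ for which $\Theta(u)\leq\eta/2$ and $|E_M|\leq1/M$. By \eqref{Theta}, it has probability at least $1/2$ for $m$ large, uniformly in $x$. We have just shown that $\Theta\leq\eta$ on $\mathcal A+\{\Phi(\varphi):\|\varphi\|\leq R\}$. By Borell's inequality \cite{Bo}, the sum of a set of Gaussian measure at least $1/2$ and the Cameron--Martin ball of radius $r$ has inner measure at least $1-e^{-r^2/2}$. Thus $\Pro(\Theta(u)>\eta)\leq e^{-R^2/2\e}$ for $m$ large. Since $R$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{T3}}

Fix $t\in(0,T]$ and $\chi\in C_c^\infty(D)$. For a possibly random control $\varphi$, put $\psi^\varphi(r)=(P^\varphi_{r,t})^*\chi$ if $0<r\leq t$, and $\psi^\varphi(r)=0$ otherwise. These functions are uniformly bounded. By Lemma \ref{damp}(ii), for every $R\geq0$ and uniformly in $\varphi$,
\begin{equation}\label{tail}
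m\int_{-\infty}^{t-R/m}\E|\psi^\varphi(r)|_H^2\,dr\leq c\,e^{-R/c}+o(1).
\end{equation}

\emph{Step 1: the variance.} We show that $a$ is of order $\e/m$ and that
\begin{equation}\label{var}
\Var\langle u(t),\chi\rangle_H=a\,|\chi|_H^2+o(\e/m).
\end{equation}
Realize $W$ as the restriction to $D$ of a cylindrical Wiener process on $L^2(\T)$, and enlarge $\F_r$ accordingly. By independence, this does not change the conditional expectations in \eqref{CO}. Bars denote objects on $\T$. We start $\bar u$ from $0$ at time $t-1$. Let $\bar\psi(r)$, $t-1<r\leq t$, be given by \eqref{FK} on $\T$, with potential $-f'(\bar u)$ and terminal datum $1$, and let $\bar\psi(r)=0$ otherwise. It also satisfies \eqref{tail}. By \eqref{CO} and translation invariance, for every $\xi\in\T$,
\begin{equation}\label{a}
a=\e\int_{t-1}^t\E\big|\E[\bar S_\delta\bar\psi(r)(\xi)\,|\,\F_r]\big|^2\,dr.
\end{equation}
Hence $a\leq c\,\e/m$. By Jensen's inequality and \eqref{mom}, for $r\geq t-1/2$ we have $\E\,\bar S_\delta\bar\psi(r)=\E\,\bar\psi(r)\geq e^{-cm(t-r)}$. Hence $a\geq c^{-1}\e/m$.

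We next compare $u$ and $\bar u$. By \eqref{sub} and $G\leq\bar G$, the kernel that defines $Z$ as a stochastic integral is non-negative, and it is dominated by the one that defines $\bar Z$. So $Y=Z-\bar Z$ satisfies
\[\E Y^2\leq\E\bar Z^2-\E Z^2\leq c\,m^{-1/2}\qquad\text{in }D_\ell,\]
by \eqref{varZ}. With $\V=V(u,\bar u)$, the function $w=u-\bar u-Y$ solves in $D$
\begin{equation}\label{compare}
\partial_tw=\Delta w-\V w+(m-\V)Y.
\end{equation}
At times close to $t$, estimate \eqref{mom} gives $\|w\|_2\leq c\,U$ and $\|(m-\V)Y\|_2\leq c\,m\|Y\|_4=o(mU)$ in $D_\ell$. By Lemma \ref{damp}(i), $\E|u-\bar u|=o(U)$ uniformly on $[t-\ell^3,t]\times D_{2\ell}$. Interpolating with \eqref{mom}, we get on the same set
\begin{equation}\label{pot}
\E|f'(u)-f'(\bar u)|=o(m).
\end{equation}

Fix $R>0$ and $\xi\in D$. With probability tending to one, a Brownian path started at $\xi$ stays within distance $m^{-1/4}$ of $\xi$ during a time $R/m$. Thus \eqref{FK} and \eqref{pot} give $\E|\psi^0(r,\xi)-\chi(\xi)\bar\psi(r,\xi)|\to0$, uniformly for $0\leq t-r\leq R/m$. Moreover, by \eqref{sub},
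\[|S_\delta(\chi\bar\psi)-\chi\bar S_\delta\bar\psi|(r,\xi)\leq c\int_0^\infty\mathbf E_\xi\big|\chi(B_\sigma)1_{\{\sigma<\tau_D\}}-\chi(\xi)\big|\,\nu_\delta(d\sigma)\to0.\]
We use dominated convergence on $[t-R/m,t]\times D$ and \eqref{tail} at earlier times, and then let $R\to\infty$. This gives
\[m\int_\R\E|S_\delta\psi^0(r)-\chi\bar S_\delta\bar\psi(r)|_H^2\,dr\to0.\]
Conditional expectations are contractions in $L^2$, so \eqref{var} follows from \eqref{CO} and \eqref{a}.

\emph{Step 2: linearization.} We show that, for every $C>0$,
\begin{equation}\label{lin}
\sup\big\{m\,\E\|\psi^\varphi-\psi^0\|^2:\ \E\|\varphi\|^2\leq Cm\big\}\to0.
\end{equation}
Let $w=u^\varphi-u$. By \eqref{energy} and Young's inequality,
\[\frac d{dr}|w|_H^2+\kappa|w|_p^p\leq g,\qquad g=c\,(1+|\varphi|_H^q).\]
Since $|w|_H^{2n+2}\leq c\,|w|_p^p$, comparison for ordinary differential equations gives $|w(t-\tau)|_H^2\leq c\,\tau^{-1/n}+\int_{t-2\tau}^{t-\tau}g$, for $0<\tau<t/2$. We take $\tau=U/m$ and integrate the differential inequality over $[t-\tau,t]$. By H\"older's inequality,
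\[\E\int_{t-\tau}^t|w|_p^p\,dr\leq c\left(\tau^{-1/n}+\tau+\tau^{1-q/2}m^{q/2}\right)\leq c\left(U^{2-1/n}+U^{3/2}\right)=o(U^2).\]
Here we used $\tau^{1-q/2}m^{q/2}=U^{1-q/2}U^{2n/(2n+1)}$.

Fix $R$ and equip $\Omega\times[t-R/m,t]\times D$ with the measure $m\,d\Pro\,dr\,d\xi$, whose mass is $R|D|$. Since $U^p=mU^2$, the last estimate says that $w/U\to0$ in $L^p$ of this measure. By \eqref{mom}, $u/U$ is bounded in the same space. As
\[|\V^\varphi-\V^0|\leq c\,m\,|w/U|\,(1+|u/U|+|w/U|)^{2n-1},\]
we obtain $\E\int_{t-R/m}^t|\V^\varphi-\V^0|_1\,dr\to0$. The functions $\psi^\varphi$ are uniformly bounded, so Duhamel's formula gives
\[|\psi^\varphi(r)-\psi^0(r)|_H^2\leq c\,|\psi^\varphi(r)-\psi^0(r)|_1\leq c\int_r^t|\V^\varphi-\V^0|_1\,d\sigma.\]
Together with \eqref{tail}, this proves \eqref{lin}.

\emph{Step 3: the Laplace transform.} Take $T=t_N$ and $\chi_1,\dots,\chi_N\in C_c^\infty(D)$. Put
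\[F^\varphi=\sum_{i=1}^N\langle u^\varphi(t_i),\chi_i\rangle_H,\qquad F=F^0.\]
Let $\Psi^\varphi$ be the sum of the functions $\psi^\varphi$ associated with the pairs $(t_i,\chi_i)$. By \eqref{CO} and \eqref{tail}, the covariances between different times are $o(\e/m)$. So \eqref{var} gives
\begin{equation}\label{varF}
\Var F=\e\int_0^T\E\big|\E[S_\delta\Psi^0(r)|\F_r]\big|_H^2\,dr=a\sum_i|\chi_i|_H^2+o(a).
\end{equation}

The Bou\'e--Dupuis formula, in the form of \cite{BD}, states that for a bounded measurable functional $\mathcal G$,
\[\log\E\,e^{\mathcal G(W)}=\sup_h\E\Big[\mathcal G\Big(W+\int_0^\cdot h\Big)-\frac12\|h\|^2\Big],\]
where $h$ ranges over predictable processes with $\E\|h\|^2<\infty$. Since $F\in L^2(\Omega)$ and $|F^\varphi-F|\leq c\|\varphi\|$, it extends by truncation to $\mathcal G=(F-\E F)/a$. With $\varphi=\sqrt\e\,h$ and \eqref{dual}, it becomes
\[a\log\E\,e^{(F-\E F)/a}=\sup_\varphi\,\E\Big[\int_0^T\langle S_\delta\Psi^\varphi,\varphi\rangle_H\,dr-\frac a{2\e}\|\varphi\|^2\Big].\]
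We have $\E\|\Psi^\varphi\|^2\leq c/m$ and $a/\e\geq1/(cm)$. Hence the expectation is negative unless $\E\|\varphi\|^2\leq Cm$, for a suitable constant $C$, and the same is true with $\Psi^0$ in place of $\Psi^\varphi$. By \eqref{lin}, replacing $\Psi^\varphi$ by $\Psi^0$ therefore changes the supremum by $o(1)$.

The new supremum is attained at $\varphi(r)=(\e/a)\,\E[S_\delta\Psi^0(r)|\F_r]$, and it equals $\Var F/(2a)$. By \eqref{varF} and \eqref{mean},
\[a\log\E\,e^{F/a}\to\sum_{i=1}^N\Big(\langle u_*,\chi_i\rangle_H+\frac12|\chi_i|_H^2\Big).\]
The limit is finite and smooth on finite-dimensional subspaces. By the projective limit form of the G\"artner--Ellis theorem \cite[Corollary 4.6.11]{DZ}, the large deviation principle holds in the algebraic dual of $C_c^\infty(D)^N$, with the topology of pointwise convergence. Its functional is the Legendre transform of the limit, which is $J$. Both the laws and the set $\{J<\infty\}$ are carried by $H^N$, so the principle holds in $\mathcal D'(D)^N$.

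\emph{Step 4: the explicit speed.} Assume $\delta^2(\e\La(\delta))^n\to0$. Since $1\leq m\leq(\e\La(\delta))^n$, we have $m\delta^2\to0$. Moreover $\La(\delta,m)\sim\La(\delta)$. For $d\geq3$ this follows by scaling. For $d=2$ it follows from $0\leq\La(\delta)-\La(\delta,m)\leq c\log m$. Hence $m\sim(\e\La(\delta))^n$, and we have to show that $ma/\e\to1/(2b)$, where $b=(2n+1)!!$.

We work on $\T$. By \eqref{K}, for fixed $\eta>0$ and $|r-r'|\geq\eta/m$,
\[0\leq\E\,\bar Z(r,\xi)\bar Z(r',\xi')\leq c_\eta\,\e\,m^{d/2-1}=o(U^2).\]
Indeed, $U^2\geq c^{-1}\e\int_{\sqrt m}^{1/\delta}\sigma^{d-3}\,d\sigma$ and $m\delta^2\to0$. Together with \eqref{varZ}, this shows that the values of $\bar Z/U$ at two such points are asymptotically independent standard Gaussian variables. Let $\pi$ be a probability measure on $\R\times\T$ whose time marginal has density at most $Cm$. The pairs with $|r-r'|<\eta/m$ have $\pi\otimes\pi$-measure at most $2C\eta$. Thus, for every polynomial $Q$ and uniformly in such $\pi$,
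\begin{equation}\label{LLN}
\int Q(\bar Z/U)\,d\pi\to\E\,Q(\N)\qquad\text{in }L^2(\Omega).
\end{equation}

Now define
\[Y(r)=\int_{-\infty}^re^{(r-\sigma)(\bar A-m)}\big(f(\bar Z(\sigma))+m\bar Z(\sigma)\big)\,d\sigma.\]
Applying \eqref{LLN} with $Q(r)=r-r^{2n+1}$, we get $\|Y\|_2=o(U)$. Since $\|Y\|_k\leq c_kU$ for all $k$, also $\|Y\|_4=o(U)$. The function $w=\bar u-\bar Z-Y$ solves \eqref{compare} with $\V=V(\bar u,\bar Z)$. As in Step 1, we deduce that $\E|f'(\bar u)-f'(\bar Z)|=o(m)$ uniformly on $[t-\ell^3,t]\times\T$.

Fix $\sigma>0$ and apply \eqref{LLN} along a Brownian path, with $Q(r)=(2n+1)r^{2n}$, whose mean is $b$. It follows that the exponent in the Feynman--Kac formula for $\bar\psi(t-\sigma/m,\xi)$ tends to $-b\sigma$ in probability. Hence $\bar\psi(t-\sigma/m,\xi)\to e^{-b\sigma}$ in $L^2(\Omega)$, uniformly in $\xi$. By \eqref{a} and \eqref{tail},
\[\frac{ma}\e\to\int_0^\infty e^{-2b\sigma}\,d\sigma=\frac1{2b},\]
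which proves \eqref{aexp}. \qed

\subsection{Proof of Corollary \ref{C}}

Sufficiency is part of Theorem \ref{T1}. Suppose that the principle holds with functional $I_T$, and that $\e\La(\delta(\e))\to\rho\in(0,\infty]$ along some sequence. By the contraction principle we may assume $s>d/2$. Let $y$ be the solution of $y'=Ay+f(y)$, $y(0)=x$, which is locally bounded for $t>0$. Take $\chi\in C_c^\infty((0,T)\times D)$ with $\chi(T/2)\neq0$, and put $y_b=y+b\chi$. Then $I_T(y_b)=\frac12\|\varphi_b\|^2<\infty$, where $\varphi_b=(b\chi)^{2n+1}+O(b^{2n})$ as $b\to\infty$.

If $\rho=\infty$, choose $b$ with $y_b(T/2)\neq u_*$. The large deviation lower bound on a small neighborhood of $y_b$ contradicts Theorem \ref{T2}.

If $\rho<\infty$, Theorem \ref{T1} and the uniqueness of the action functional give $I_T^\rho=I_T$. But $f-f_\rho$ has leading term $n(2n+1)\rho\,r^{2n-1}$, and $I_T^\rho(y_b)=\frac12\|\varphi_b+(f-f_\rho)(y_b)\|^2$. So either $I_T^\rho(y_b)=\infty$, or
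\[I_T^\rho(y_b)-I_T(y_b)\sim n(2n+1)\rho\,b^{4n}\int_0^T\!\!\int_D\chi^{4n}\qquad(b\to\infty).\]
In both cases we reach a contradiction. \qed

\appendix
\section{Appendix}

We collect here the properties of $z_\delta$ used above. Its covariance is
\begin{equation}\label{cov}
\E\,z_\delta(t,\xi)z_\delta(t',\xi')=\int_0^{t\wedge t'}K_\delta\big(r+\tfrac12|t-t'|,\xi,\xi'\big)\,dr.
\end{equation}

\begin{Lemma}\label{A1}
For every $\delta\in(0,1]$, the field $z_\delta$ has a version which is continuous on $[0,T]\times\bar D$ and vanishes on $\partial D$.
\end{Lemma}

\begin{proof}
By Hypothesis \ref{H1}, there is $\theta\in(0,1/2)$ with $\int_0^Tt^{-2\theta}k_\delta(t)\,dt<\infty$. By \eqref{K}, the Gaussian field $Y(t)=\int_0^t(t-r)^{-\theta}e^{(t-r)A}S_\delta\,dW(r)$ has bounded variance. So it belongs almost surely to $L^k((0,T)\times D)$, for every $k<\infty$. The factorization formula \cite[Section 5.3]{DPZ} reads
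\[z_\delta(t)=\frac{\sin\pi\theta}\pi\int_0^t(t-r)^{\theta-1}e^{(t-r)A}Y(r)\,dr.\]
For $0<t\leq T$, the operator $e^{tA}$ maps $L^k(D)$ into the continuous functions vanishing on $\partial D$, with norm at most $c\,t^{-d/2k}$. It is enough to take $k>(1+d/2)/\theta$ and to use H\"older's inequality.
\end{proof}

The same argument gives the continuity of $Z$. In the next two lemmas we assume \eqref{crit} and write $\zeta_\e=\sqrt\e\,z_{\delta(\e)}$.

\begin{Lemma}\label{A2}
For every polynomial $Q$ and every $\chi\in L^\infty((0,T)\times D)$,
\[\int_0^T\!\!\int_DQ(\zeta_\e)\,\chi\ \longrightarrow\ \E\,Q(\sqrt\rho\,\N)\int_0^T\!\!\int_D\chi\qquad\text{in }L^2(\Omega).\]
\end{Lemma}

\begin{proof}
By \eqref{cov} and \eqref{K}, $\E\,\zeta_\e(t,\xi)^2\leq c\,\e\,(\La(\delta)+1)\leq c$. We have $k_\delta(r)\leq c\,r^{-d/2}$ and $\La(\delta)\to\infty$, so only small times contribute to the asymptotics of $\La(\delta)$. Hence $\int_0^tk_\delta(r)\,dr\sim\La(\delta)$ for every $t>0$. By \eqref{K}, it follows that $\E\,\zeta_\e(t,\xi)^2\to\rho$ for $t>0$ and $\xi\in D$.

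For $t\neq t'$, the covariance of $\zeta_\e(t,\xi)$ and $\zeta_\e(t',\xi')$ is at most $c\,\e\,(1+|t-t'|^{-d/2})$, which tends to zero. We conclude by computing the mean and the variance of the integral and using dominated convergence.
\end{proof}

\begin{Lemma}\label{A3}
We have $\E\sup_{t\leq T}|\zeta_\e(t)|_H^2\leq c\,\e\La(\delta(\e))$. Moreover, for every $s>0$, $\E\sup_{t\leq T}|\zeta_\e(t)|_{H^{-s}}^2\to0$.
\end{Lemma}

\begin{proof}
Write $z_\delta=\sum_j(1+\delta\sqrt{\alpha_j})^{-\beta}X_je_j$, where the $X_j$ are independent Ornstein--Uhlenbeck processes with rates $\alpha_j$, started from $0$. For $i\geq0$, let $\mathcal J_i=\{j:4^i\leq1+\alpha_j<4^{i+1}\}$, so that $\#\mathcal J_i\leq c\,2^{id}$. Divide $[0,T]$ into at most $c\,4^i$ intervals $I$ of length at most $4^{-i}$. By scaling, $\E\sup_IX_j^4\leq c\,16^{-i}$ for $j\in\mathcal J_i$.

The variable $M_I=\sum_{j\in\mathcal J_i}\sup_IX_j^2$ is a sum of independent terms. Hence $\E M_I\leq c\,4^{-i}2^{id}$ and $\Var M_I\leq c\,16^{-i}2^{id}$. Since $1+d/2\leq d$,
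\[\E\sup_{t\leq T}\sum_{j\in\mathcal J_i}X_j^2(t)\leq\max_I\E M_I+\Big(\sum_I\Var M_I\Big)^{1/2}\leq c\,2^{i(d-2)}.\]
Therefore, for $s\geq0$,
\[\E\sup_{t\leq T}|\zeta_\e(t)|_{H^{-s}}^2\leq c\,\e\sum_{i\geq0}2^{i(d-2-2s)}(1+\delta2^i)^{-2\beta}.\]
For $s=0$, the sum is at most $c\,\La(\delta)$. For $s>0$ and any $i_0$, the right-hand side is at most $c\,\e\,2^{i_0d}+c\,4^{-si_0}\e\La(\delta)$. We let first $\e\to0$ and then $i_0\to\infty$.
\end{proof}

\end{document}
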